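\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bX}{\mathbf{X}}

\title{Cumulant Structures of Entanglement Entropy\\ from a Covariance Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Wei found a recursion that produces every cumulant of von Neumann entropy over the Hilbert--Schmidt ensemble. Their proof expands a cumulant of order $l$ in set partitions and cycles of correlation kernels. We give a short proof that needs the kernel only at order two. At that order the recursion is an identity between covariances, valid for an arbitrary weight. The recursion at order $l$ is the $(l-2)$-th derivative of this identity along an exponential deformation of the Laguerre weight.
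\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cumulants of entanglement entropy}

Draw a pure state uniformly from $\mathbb{C}^m\otimes\mathbb{C}^n$, where $m\le n$, and let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of its reduced density matrix on the first factor. Their law is the Hilbert--Schmidt ensemble, and the entanglement of the state is measured by the von Neumann entropy $S=-\sum_i\lambda_i\ln\lambda_i$.

The eigenvalues can be realized as $\lambda_i=x_i/(x_1+\dots+x_m)$, where the points $x_i>0$ have the density
\begin{equation}\label{eq:ens}
P(\mathbf{x})=\frac{1}{m!\,Z}\prod_{1\le i<j\le m}(x_i-x_j)^2\prod_{i=1}^m w(x_i)
\end{equation}
with the Laguerre weight $w(x)=x^\alpha\ee^{-x}$ and $\alpha=n-m$. Put
\begin{equation}
T_k=\sum_{i=1}^m x_i^k\ln x_i,\qquad R_k=\sum_{i=1}^m x_i^k,\qquad T=T_1,\qquad R=R_1 .
\end{equation}
Then $T=R(\ln R-S)$, and $R$ is a gamma variable independent of $S$. The moments of $T$ therefore determine those of $S$ through a triangular system \cite{Page93,Wei17,HW}, and the problem is to find the cumulants of $T$. From now on $\alpha>-1$ is a real parameter independent of $m$.

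\subsection{Existing results and methods}

The mean of $S$ was conjectured by Page \cite{Page93} and proved in \cite{FK94,Ruiz95}. The variance was conjectured in \cite{VPO16} and proved in \cite{Wei17}, and the next two cumulants were obtained in \cite{Wei20,HWC21}. These calculations simplify nested sums separately for each order.

Huang and Wei \cite[Theorem~1]{HW} replaced them by one recursion valid at all orders, restated as Theorem~\ref{thm} below. To our knowledge, the only available proof is theirs, in \cite[Appendices C--H]{HW}. It writes a joint cumulant as a sum, over set partitions and cyclic permutations, of integrals of products of kernels. Two kernels in each cycle are cut by the Christoffel--Darboux formula, and the pieces are regrouped in three cases. The resulting integrals are turned back into cumulants by further rearrangements of partitions and a differential identity for the Laguerre kernel.

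The proof given here has no expansion in cycles, no regrouping and no case analysis, and it uses no formula for Laguerre polynomials. Its ingredients have the following origins.
\begin{itemize}
\item The recursion itself, the idea of decoupling through the Christoffel--Darboux formula, and the relations of Lemma~\ref{lem} for the undeformed weight are due to Huang and Wei \cite{HW}.
\item Deforming the weight and differentiating an identity of Toda type is an established technique for Gaussian matrices \cite{MS09,DY17}. For polynomial test functions, Proposition~\ref{prop:cov} corresponds to the two-point formula of Dubrovin and Yang \cite[Lemma~1.2.3]{DY17}, who also reach higher correlators by the Leibniz rule.
\item Huang, Wei, Wei and Forrester \cite{HWWF} recently combined a deformation of the weight, the Toda equation and a rescaling of the points to rederive average entropies. They suggest integrable methods as a route to higher cumulants.
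\end{itemize}
Our contribution is the observation that the whole recursion of \cite{HW} is the Taylor expansion of one identity of order two. All results of \cite{HW} that we need are proved here.

Section~\ref{sec:2} contains the statements, and Section~\ref{sec:3} shows how the recursion is started and used. The complete proof of Theorem~\ref{thm} is in Appendices~\ref{app:lem}--\ref{app:thm}, which depend on neither Section~\ref{sec:3} nor the later appendices.

\section{Cumulant Structures}\label{sec:2}

\subsection{Overview of the new proof}

Multiply the weight by $\ee^{tx\ln x}$. A derivative in $t$ then appends one copy of $T$ to any joint cumulant, so that
\[
\kappa(X,Y,\underbrace{T,\dots,T}_{l-2})=\partial_t^{\,l-2}\kappa(X,Y)\big|_{t=0}.
\]
The deformed ensemble is still of the form \eqref{eq:ens}. Its orthogonal polynomials are not explicit, but they obey the Christoffel--Darboux formula, and this is all that the case $l=2$ of the recursion requires. We prove that case for every weight and differentiate it $l-2$ times. The binomial coefficients in the recursion are those of the Leibniz rule.

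\subsection{Density-level and kernel-level structures}

Let $\mathcal{F}$ be the algebra of real polynomials in $x$ and $\ln x$. For $f\in\mathcal{F}$ put
\[
X_f=\sum_{i=1}^m f(x_i),\qquad X_f'=X_{xf'} .
\]
A positive weight $w$ on $(0,\infty)$ is \emph{admissible} if $fw$ is integrable for all $f\in\mathcal{F}$. For such a weight and a list $\bX=(X_1,\dots,X_l)$ with $X_j=X_{f_j}$, the joint cumulant $\kappa(\bX)=\kappa_l(\bX)$ is the coefficient of $u_1\cdots u_l$ in the formal power series $\ln\mathbb{E}[\ee^{\sum_j u_jX_j}]$. Thus $\kappa(X)$ is a mean and $\kappa(X,Y)$ is a covariance. Superscripts $\pm$, as in $Z^\pm$ and $\kappa^\pm$, refer to the ensemble of $m\pm1$ points with the same weight. The empty ensemble has $Z=1$ and $\kappa=0$.

The recursion is expressed through the three quantities
\begin{align}
H_l(\bX)&=\sum_{\pi}\prod_{b\in\pi}\bigl(\kappa^+(\bX_b)-\kappa(\bX_b)\bigr),\label{eq:H}\\
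h_l(\bX)&=-\sum_{\pi}\prod_{b\in\pi}\bigl(\kappa^-(\bX_b)-\kappa(\bX_b)\bigr),\label{eq:h}\\
D_l(\bX)&=\sum_{j=1}^l\kappa(X_1,\dots,X_j',\dots,X_l),\label{eq:D}
\end{align}
where $\pi$ runs over the set partitions of $\{1,\dots,l\}$ and $\bX_b=(X_j)_{j\in b}$. Each involves only cumulants of order at most $l$. In particular, $H_1=\kappa^+-\kappa$ and $h_1=\kappa-\kappa^-$.

The first ingredient concerns the weights
\begin{equation}\label{eq:w}
w(x)=x^\alpha\ee^{-\beta x+tx\ln x},\qquad \alpha>-1,\quad\beta>0,\quad t\le0 .
\end{equation}
They are admissible because $\ee^{tx\ln x}\le\ee^{|t|/\ee}$. The integrals diverge for $t>0$, so derivatives at $t=0$ are taken from the left.

\begin{lemma}\label{lem}
For the weights \eqref{eq:w},
\begin{equation}\label{eq:append}
\partial_t\ln Z=\kappa(T),\qquad
\partial_t\kappa(\bX)=\kappa(\bX,T).
\end{equation}
The same holds with $(\partial_t,T)$ replaced by $(\partial_\alpha,T_0)$ or by $(-\partial_\beta,R)$. For the Laguerre weight, that is, at $\beta=1$ and $t=0$,
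\begin{equation}\label{eq:scale}
\kappa(\bX,R)=D_l(\bX).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:lem}. The second ingredient is the only step of the argument in which a kernel appears.

\begin{proposition}\label{prop:cov}
For every admissible weight, $m\ge1$ and $f,g\in\mathcal{F}$,
\begin{align}
&2\kappa(X_{xf},X_{xg})-\kappa(X_{x^2f},X_g)-\kappa(X_f,X_{x^2g})\nonumber\\
&\qquad=\frac{Z^+Z^-}{Z^2}\bigl(H_1(X_f)h_1(X_g)+h_1(X_f)H_1(X_g)\bigr)-2\kappa(X_f,R)\kappa(X_g,R).\label{eq:cov}
\end{align}
Moreover, $Z^+Z^-/Z^2=\kappa(R,R)$.
\end{proposition}

The proof is in Appendix~\ref{app:cov}.

\subsection{Main results}

When $F$ is one of $\kappa,H,h,D$, we abbreviate
\[
F_s[X]=F_s(X,\underbrace{T,\dots,T}_{s-1}).
\]
The $l$-th cumulant of $T$ is then $\kappa_l[T]$.

\begin{theorem}[Huang and Wei \cite{HW}]\label{thm}
Let $w(x)=x^\alpha\ee^{-x}$ with $\alpha>-1$. For all integers $m\ge1$, $l\ge2$ and $k\ge0$,
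\begin{align}
\kappa_l[T_k]-\frac{\mathrm{d}}{\mathrm{d}\alpha}\kappa_{l-1}[T_{k+1}]
=\sum_{s=1}^{l-1}\binom{l-2}{s-1}\sum_{r=0}^{k-1}\Bigl(&\kappa(R)H_s[T_r]\,h_{l-s}[T_{k-1-r}]\nonumber\\
&-D_s[T_r]\,D_{l-s}[T_{k-1-r}]\Bigr),\label{eq:mainT}
\end{align}
and
\begin{align}
&\kappa_l[R_k]-\frac{\mathrm{d}}{\mathrm{d}\alpha}\kappa_{l-1}[R_{k+1}]+D_{l-1}[T_k]\nonumber\\
&\qquad=\sum_{s=1}^{l-1}\binom{l-2}{s-1}\sum_{r=0}^{k-1}\Bigl(\kappa(R)\bigl(H_s[R_r]\,h_{l-s}[T_{k-1-r}]+h_s[R_r]\,H_{l-s}[T_{k-1-r}]\bigr)\nonumber\\
&\hspace{14em}-2D_s[R_r]\,D_{l-s}[T_{k-1-r}]\Bigr).\label{eq:mainR}
\end{align}
Both right-hand sides consist of cumulants of order at most $l-1$.
\end{theorem}

The proof is in Appendix~\ref{app:thm}.

\medskip
\noindent\textbf{Remarks}
\begin{itemize}
\item Identity \eqref{eq:mainT} is Theorem~1 of \cite{HW}. There its right-hand side is called $\delta_l(k)$, and the sums over $r$ of the products $Hh$ and $DD$ are called $H_{l,s}(k)$ and $D_{l,s}(k)$. Identity \eqref{eq:mainR} is the companion relation of \cite[Appendix~H]{HW}, which is needed to close the recursion.
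\item In \cite{HW}, the symbols $H_l,h_l,D_l$ first denote certain kernel integrals, which are then evaluated as \eqref{eq:H}--\eqref{eq:D}. Our proof reaches the evaluated form directly. So that the theorem is established under either definition, Appendix~\ref{app:int} also evaluates the integrals.
\end{itemize}

The consequence that motivates the theorem in \cite{HW} is the existence of closed forms. Let $\psi_j$ denote the polygamma function of order $j$.

\begin{corollary}\label{cor}
For fixed $l\ge1$ and $k\ge0$, each of $\kappa_l[T_k]$ and $\kappa_l[R_k]$ is a fixed polynomial in $m$, $\alpha$ and finitely many of the values $\psi_j(\alpha+1)$ and $\psi_j(m+\alpha+i)$, where $j\ge0$ and $i\in\mathbb{Z}$. At integer $\alpha$ the expression is understood as a limit.
\end{corollary}

The proof is in Appendix~\ref{app:cor}.

\section{Cumulant Calculation via the Covariance Identity}\label{sec:3}

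In this section $w$ is the Laguerre weight and $n=m+\alpha$.

\subsection{Initial data}

The classical normalization $Z=\beta^{-mn}\prod_{j=1}^m\Gamma(j)\Gamma(j+\alpha)$ of the weight \eqref{eq:w} at $t=0$, together with Lemma~\ref{lem}, gives $\kappa(R)=mn$ and
\begin{equation}\label{eq:init}
\kappa(R_0)=m,\qquad
\kappa(T_0)=\sum_{j=1}^m\psi_0(j+\alpha)=n\psi_0(n+1)-\alpha\psi_0(\alpha+1)-m .
\end{equation}

The remaining means also come from Proposition~\ref{prop:cov}. Since $\kappa(R,R)=\kappa(R)$ by \eqref{eq:scale}, the choice $g=1$ gives
\[
2\kappa(X_{xf}')-\kappa(X_f,R_2)=mn\bigl(\kappa^+(X_f)-\kappa^-(X_f)\bigr).
\]
The density \eqref{eq:ens} satisfies $\sum_i\partial_{x_i}(x_i^2P)=((m+n)R-R_2)P$. Integrating this against $X_f-\kappa(X_f)$ by parts, and using \eqref{eq:scale}, gives
\[
\kappa(X_f,R_2)=\kappa(X_{x^2f'})+(m+n)\kappa(X_{xf'}).
\]
Eliminating $\kappa(X_f,R_2)$ leaves
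\begin{equation}\label{eq:mean}
\kappa(X_{(x^2f)'})=(m+n)\kappa(X_{xf'})+mn\bigl(\kappa^+(X_f)-\kappa^-(X_f)\bigr).
\end{equation}
For $k\ge1$, the choices $f=x^{k-1}$ and $f=x^{k-1}\ln x$ make the left-hand side equal to $(k+1)\kappa(R_k)$ and $(k+1)\kappa(T_k)+\kappa(R_k)$. These are the recurrences of \cite[Lemma~2]{HW}, and they determine all the means from \eqref{eq:init}.

Finally, $T_k'=kT_k+R_k$ and $R_k'=kR_k$. Inserting these in \eqref{eq:D} and applying \eqref{eq:scale} gives
\begin{equation}\label{eq:Drec}
\begin{aligned}
D_s[T_k]&=(k+s-1)\kappa_s[T_k]+\kappa_s[R_k]+(s-1)D_{s-1}[T_k],\\
D_s[R_k]&=(k+s-1)\kappa_s[R_k]+(s-1)D_{s-1}[R_k],
\end{aligned}
\end{equation}
where the last terms are absent for $s=1$. Iterating \eqref{eq:Drec} yields \cite[Corollary~1]{HW}.

\subsection{Reproducing an existing result: $\kappa_2$}

From \eqref{eq:init} and \eqref{eq:mean},
\begin{align*}
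\kappa(T)&=mn\psi_0(n+1)+\tfrac12m(m-1),\\
\kappa(T_2)&=mn(m+n)\psi_0(n+1)+\tfrac12mn(3m-1)+\tfrac16m(m-1)(m-2).
\end{align*}
Also $H_1(T_0)=\psi_0(n+1)$, $h_1(T_0)=\psi_0(n)$ and $D_1(T_0)=m$. The case $l=2$, $k=1$ of \eqref{eq:mainT} now reads
\begin{align*}
\kappa(T,T)&=\frac{\mathrm{d}}{\mathrm{d}\alpha}\kappa(T_2)+mn\psi_0(n+1)\psi_0(n)-m^2\\
&=mn(m+n)\psi_1(n+1)+mn\psi_0^2(n+1)+m(m+2n-1)\psi_0(n+1)+\tfrac12m(m-1),
\end{align*}
in agreement with \cite{Wei17,HW}. Explicit formulas up to order six can be found in \cite{HW}.

\section{Conclusion}

The recursion of Huang and Wei follows from the square of the Christoffel--Darboux formula and the Leibniz rule. The Laguerre weight matters only when an extra $T_0$ is read as a derivative in $\alpha$ and an extra $R$ as a dilation. Since Proposition~\ref{prop:cov} holds for every admissible weight, the same approach may be useful for other orthogonal polynomial ensembles in which such insertions can be evaluated.

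\appendix
\section*{Appendices}

\section{Proof of Lemma~\ref{lem}}\label{app:lem}

\begin{proof}
Consider the formal power series
\[
Z(u)=\frac1{m!}\int\ee^{\sum_ju_jX_j}\prod_{i<j}(x_i-x_j)^2\prod_iw(x_i)\dd x_i ,
\]
where the exponential is expanded before integration. The constant term of $\ln Z(u)$ is $\ln Z$, and its coefficient of $u_1\cdots u_l$ is $\kappa(\bX)$. The bound $\ee^{tx\ln x}\le\ee^{|t|/\ee}$ and dominated convergence allow each coefficient of $Z(u)$ to be differentiated under the integral sign.

The derivative $\partial_t$ inserts a factor $T$ in the integrand. So does $\partial_{u_{l+1}}$ at $u_{l+1}=0$, if we adjoin $X_{l+1}=T$ to the list. The two derivatives therefore agree on $\ln Z(u)$, which is \eqref{eq:append}. In the same way, $\partial_\alpha$ inserts $T_0$ and $-\partial_\beta$ inserts $R$.

At $t=0$, the points with parameter $\beta$ are distributed as the points with parameter $1$ divided by $\beta$. Hence
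\[
\kappa(X_{f_1},\dots,X_{f_l})\big|_{\beta}=\kappa(X_{f_1(\cdot/\beta)},\dots,X_{f_l(\cdot/\beta)})\big|_{1}.
\]
Apply $-\partial_\beta$ at $\beta=1$. The left-hand side gives $\kappa(\bX,R)$. The right-hand side gives $D_l(\bX)$, because $\kappa$ is multilinear and $-\partial_\beta f(x/\beta)|_{\beta=1}=xf'(x)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:cov}}\label{app:cov}

\begin{proof}
Let $p_j(x)=\gamma_jx^j+\cdots$, with $\gamma_j>0$, be the orthonormal polynomials of $w$. Put
\[
q_j=p_j\sqrt{w},\qquad K(x,y)=\sum_{j=0}^{m-1}q_j(x)q_j(y),\qquad a=\frac{\gamma_{m-1}}{\gamma_m}=\int xq_mq_{m-1}\dd x .
\]
We use three textbook facts, valid for any weight \cite[Chapter~5]{Forrester}, \cite[Theorem~3.2.2]{Szego}. The normalization is $Z=\prod_{j<m}\gamma_j^{-2}$, so $a^2=Z^+Z^-/Z^2$. The one-point and two-point correlation functions are $K(x,x)$ and $K(x,x)K(y,y)-K(x,y)^2$, so
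\begin{align}
\kappa(X_f)&=\int f(x)K(x,x)\dd x,\label{eq:one}\\
\kappa(X_f,X_g)&=\int f(x)g(x)K(x,x)\dd x-\iint f(x)g(y)K(x,y)^2\dd x\dd y.\label{eq:two}
\end{align}
The Christoffel--Darboux formula is
\begin{equation}\label{eq:CD}
(x-y)K(x,y)=a\bigl(q_m(x)q_{m-1}(y)-q_{m-1}(x)q_m(y)\bigr).
\end{equation}

By \eqref{eq:one},
\begin{equation}\label{eq:diag}
H_1(X_f)=\int fq_m^2\dd x,\qquad h_1(X_f)=\int fq_{m-1}^2\dd x .
\end{equation}
Since $K(x,x)=\int K(x,y)^2\dd y$, formula \eqref{eq:two} with $g=x$ gives
\begin{equation}\label{eq:off}
\kappa(X_f,R)=\iint f(x)(x-y)K(x,y)^2\dd x\dd y=a\int fq_mq_{m-1}\dd x .
\end{equation}
In the last step we applied \eqref{eq:CD} to one factor $K$ and integrated over $y$ by orthonormality. Taking $f=x$ shows that $\kappa(R,R)=a^2$.

Now insert \eqref{eq:two} in the left-hand side of \eqref{eq:cov}. The single integrals cancel, and what remains is
\[
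\iint f(x)g(y)\,(x-y)^2K(x,y)^2\dd x\dd y .
\]
By \eqref{eq:CD},
\[
(x-y)^2K(x,y)^2=a^2\bigl(q_m^2(x)q_{m-1}^2(y)+q_{m-1}^2(x)q_m^2(y)-2(q_mq_{m-1})(x)\,(q_mq_{m-1})(y)\bigr).
\]
Integrating the three terms with \eqref{eq:diag} and \eqref{eq:off} gives the right-hand side of \eqref{eq:cov}.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{app:thm}

\begin{proof}
\emph{Order two, for any admissible weight.} Let $(U_j)$ be either of the families $(T_j)$ and $(R_j)$, and put $c_j=\kappa(U_j,T_{k+1-j})$. For $X_f=U_r$ and $X_g=T_{k-1-r}$, the left-hand side of \eqref{eq:cov} is $2c_{r+1}-c_{r+2}-c_r$. The sum over $0\le r<k$ telescopes to
\begin{equation}\label{eq:tel}
c_k-c_{k+1}+c_1-c_0=\sum_{r=0}^{k-1}B(U_r,T_{k-1-r}),
\end{equation}
where $B(X_f,X_g)$ denotes the right-hand side of \eqref{eq:cov}.

For $U=T$ we have $c_j=c_{k+1-j}$, and the substitution $r\mapsto k-1-r$ exchanges the two products $H_1h_1$ in $B$. Dividing \eqref{eq:tel} by two gives
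\begin{align}
&\kappa(T_k,T)-\kappa(T_{k+1},T_0)\nonumber\\
&\qquad=\sum_{r=0}^{k-1}\Bigl(\frac{Z^+}{Z}H_1(T_r)\cdot\frac{Z^-}{Z}h_1(T_{k-1-r})-\kappa(T_r,R)\,\kappa(T_{k-1-r},R)\Bigr).\label{eq:l2}
\end{align}

\emph{Order $l$.} Take the weight \eqref{eq:w} with $\beta=1$ and $t\le0$. By \eqref{eq:append},
\begin{equation}\label{eq:grow}
\partial_t\Bigl(\frac{Z^+}{Z}H_s(\bX)\Bigr)=\frac{Z^+}{Z}H_{s+1}(\bX,T),\qquad
\partial_t\Bigl(\frac{Z^-}{Z}h_s(\bX)\Bigr)=\frac{Z^-}{Z}h_{s+1}(\bX,T).
\end{equation}
Indeed, differentiating $Z^\pm/Z$ multiplies it by $\kappa^\pm(T)-\kappa(T)$, which adds $T$ to the partition in \eqref{eq:H} or \eqref{eq:h} as a new block. Differentiating the factor of a block adds $T$ to that block. Every partition of the longer list arises exactly once in this way.

By \eqref{eq:grow} and Lemma~\ref{lem}, the $(s-1)$-th derivatives at $t=0$ of
\[
\frac{Z^+}{Z}H_1(X),\qquad \frac{Z^-}{Z}h_1(X),\qquad \kappa(X,R)
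\]
are, respectively,
\[
\frac{Z^+}{Z}H_s[X],\qquad \frac{Z^-}{Z}h_s[X],\qquad \kappa(X,T,\dots,T,R)=D_s[X].
\]
At $t=0$ we also have $Z^+Z^-/Z^2=\kappa(R,R)=\kappa(R)$, by Proposition~\ref{prop:cov}, \eqref{eq:scale} and $R'=R$.

Apply $\partial_t^{\,l-2}$ to \eqref{eq:l2} at $t=0$. By Lemma~\ref{lem}, the left-hand side becomes
\[
\kappa_l[T_k]-\kappa_l(T_{k+1},T,\dots,T,T_0)=\kappa_l[T_k]-\frac{\mathrm{d}}{\mathrm{d}\alpha}\kappa_{l-1}[T_{k+1}].
\]
On the right-hand side, the Leibniz rule places $s-1$ derivatives on the first factor of each product and $l-s-1$ on the second, with coefficient $\binom{l-2}{s-1}$. This is \eqref{eq:mainT}.

For $U=R$ we have $c_0=0$, because $R_0$ is constant. The left-hand side of \eqref{eq:tel} is then $\kappa(R_k,T)-\kappa(R_{k+1},T_0)+\kappa(T_k,R)$, and the same differentiation gives \eqref{eq:mainR}. The claim about orders holds because $s$ and $l-s$ are at most $l-1$.
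\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{app:cor}

\begin{proof}
Let $\alpha$ be a non-integer, so that all the listed polygamma values are finite. The ring of polynomial expressions in the statement is closed under $m\mapsto m\pm1$ and under $\mathrm{d}/\mathrm{d}\alpha$. We show that each cumulant agrees with an element of this ring for all $m\ge0$.

For $l=1$, use induction on $k$ with \eqref{eq:init} and \eqref{eq:mean}. For $l\ge2$, use induction on $l$, for all $k$ at once. By \eqref{eq:H}, \eqref{eq:h} and \eqref{eq:Drec}, Theorem~\ref{thm} expresses $\kappa_l[T_k]$ and $\kappa_l[R_k]$ through the $\kappa_s[T_j]$ and $\kappa_s[R_j]$ with $s<l$, using only ring operations, shifts of $m$ and $\mathrm{d}/\mathrm{d}\alpha$.

In both inductions, the new expression is valid for $m\ge1$. It is also valid, that is, zero, at $m=0$: the shifted terms carry the factor $\kappa(R)=m(m+\alpha)$, and the other terms vanish by the induction hypothesis. Integer values of $\alpha$ follow by continuity.
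\end{proof}

\section{The Kernel Integrals of Huang and Wei}\label{app:int}

This appendix serves only to match definitions. Take the Laguerre weight and the notation of Appendix~\ref{app:cov}, and put
\[
L_H=q_m(x)q_m(y),\quad L_h=q_{m-1}(x)q_{m-1}(y),\quad
L_D=\frac a2\bigl(q_m(x)q_{m-1}(y)+q_{m-1}(x)q_m(y)\bigr).
\]
For each of these kernels $L$, the integral considered in \cite{HW} is
\[
I_L(\bX)=\sum_{i=1}^l(-1)^{i-1}\sum_{(b_1,\dots,b_i)}\int L(x_i,x_1)\prod_{j=1}^{i-1}K(x_j,x_{j+1})\prod_{j=1}^{i}\Bigl(\prod_{r\in b_j}f_r(x_j)\Bigr)\dd x_j ,
\]
where $(b_1,\dots,b_i)$ runs over the ordered set partitions of $\{1,\dots,l\}$. In \cite{HW} the blocks are ordered cyclically with one marked edge, which amounts to the same thing.

\begin{proposition}
For $L=L_H,L_h,L_D$, the integral $I_L(\bX)$ equals $H_l(\bX),h_l(\bX),D_l(\bX)$, respectively.
\end{proposition}

\begin{proof}
We use Gram determinants, as in \cite{BD17}, and work with formal series in $u$. Put
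\[
\phi=\ee^{\sum_ju_jf_j}-1,\qquad \Phi_{ij}=\int\phi\,q_iq_j\dd x,\qquad G=(\delta_{ij}+\Phi_{ij})_{0\le i,j<m},
\]
and let $\Phi_j$ be the column $(\Phi_{ij})_{0\le i<m}$. Expanding each $K$ and summing a geometric series shows that, for $L=q_i(x)q_j(y)$, the integral $I_L(\bX)$ is the coefficient of $u_1\cdots u_l$ in $\Phi_{ij}-\Phi_i^{\top}G^{-1}\Phi_j$.

By Andr\'eief's identity, $M=\mathbb{E}[\ee^{\sum_ju_jX_j}]$ equals $\det G$, and $M^\pm$ are the corresponding determinants of size $m\pm1$. Let $e$ be the last coordinate vector of $\mathbb{R}^m$, so that $\Phi_{m-1}=(G-1)e$. By the Schur complement formula and Cramer's rule, the series for $L_H$, $L_h$ and $L_D$ are
\[
\frac{M^+}{M}-1,\qquad 1-e^{\top}G^{-1}e=1-\frac{M^-}{M},\qquad a\,e^{\top}G^{-1}\Phi_m .
\]
Expanding $M^\pm/M=\exp(\ln M^\pm-\ln M)$ gives \eqref{eq:H} and \eqref{eq:h}.

For the third series, let $J=(\int xq_iq_j\dd x)_{0\le i,j<m}$. The three-term recurrence gives
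\[
\Bigl(\int x(1+\phi)q_iq_j\dd x\Bigr)_{0\le i,j<m}=GJ+a\,\Phi_me^{\top}.
\]
Adjoin $X_{l+1}=R$ and differentiate $\ln M=\ln\det G$ in $u_{l+1}$ at $u_{l+1}=0$. The result is
\[
\frac{\mathbb{E}[R\,\ee^{\sum_ju_jX_j}]}{M}=\tr J+a\,e^{\top}G^{-1}\Phi_m .
\]
The coefficient of $u_1\cdots u_l$ on the left is $\kappa(\bX,R)$, which is $D_l(\bX)$ by \eqref{eq:scale}.
\end{proof}

\end{document}
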